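\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\title{Riemannian Distances on Higher-Rank Sol-Type Groups\\ without Perpendicular Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every left-invariant Riemannian distance on a higher-rank Sol-type group $G=\N\rtimes\R^k$ is determined, up to an additive constant, by the norm it induces on $G/\N$. Levitin proved this for metrics that make a lift of $\R^k$ perpendicular to $\N$. It follows that the whole space of rough similarity classes is $SL_k(\R)/SO_k(\R)$. Our proof applies whenever the weights of $\R^k$ on $\N$ are nonzero and weight spaces on different rays commute. We show that neither condition can be dropped, although a version with sublinear error holds as soon as $\N$ is exponentially distorted.
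\end{abstract}

\section{Introduction}

Any two left-invariant Riemannian distances on a connected Lie group are bi-Lipschitz. It is a much finer problem to decide when the identity map between them is a \textit{rough isometry}, meaning that $d_2-d_1$ is bounded, or a \textit{rough similarity}, meaning that $d_2-\lambda d_1$ is bounded for some $\lambda>0$. There are bounded-difference theorems for reductive groups \cite{AM} and for Riemannian nilpotent groups of step two \cite{LNNR}. On the other hand, two word metrics on a nilpotent group can be asymptotic and still have unbounded difference \cite{Breuillard}.

Among solvable groups of exponential growth, the problem has been studied for the \textit{Sol-type groups} $\prod_{i=1}^n\N_i\rtimes\R^k$. Here $\N_i$ is simply connected and nilpotent, and $v\in\R^k$ acts on it by $e^{\alpha_i(v)D_i}$, for a nonzero linear form $\alpha_i$ and a derivation $D_i$ whose eigenvalues have positive real part. When $k=1$, Le Donne--Pallier--Xie proved that all left-invariant Riemannian distances are roughly similar \cite{LDPX}. In \textit{higher rank}, $k\ge2$, Levitin classified the distances of \textit{perpendicularly split} metrics, those for which the orthogonal complement of $\n=\bigoplus\n_i$ is a subalgebra \cite{Levitin}. Such metrics form a set of positive codimension. We treat all metrics. The invariant is the \textit{quotient norm}
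\[ |v|_g=\min\{|X|_g : dq(X)=v\},\qquad q:G\to G/\N=\R^k. \]

\begin{thm}\label{IntroRI}
Let $g_1$ and $g_2$ be arbitrary left-invariant Riemannian metrics on a higher-rank Sol-type group. The identity is a rough isometry (resp.\ a rough similarity) between their distances if and only if their quotient norms are equal (resp.\ proportional).
\end{thm}

Our main theorem is quantitative and covers more groups. Let $G=\N\rtimes\R^k$, with $\N$ any simply connected nilpotent Lie group. Decompose $\n=\bigoplus_\beta\n_\beta$ according to the real parts $\beta\in(\R^k)^*$ of the generalized eigenvalues of $\ad\R^k$, and call these $\beta$ the \textit{weights}. We say that $G$ is of \textit{generalized Sol type} if
\begin{itemize}
\item[(S1)] no weight is zero, and
\item[(S2)] $[\n_\beta,\n_{\beta'}]=0$ unless $\beta'$ is a positive multiple of $\beta$.
\end{itemize}
Sol-type groups satisfy both conditions, and (S2) is automatic when $\N$ is abelian. The unipotent and rotational parts of the action are unrestricted.

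\begin{thm}[Main Theorem]\label{Main}
Let $G$ be of generalized Sol type. Let $g_1$ and $g_2$ be arbitrary left-invariant Riemannian metrics on $G$, with distances $d_1$ and $d_2$. Let $\lambda_1$ and $\lambda_k$ be the maximum and minimum of $|v|_{g_2}/|v|_{g_1}$ over $\R^k\setminus\{0\}$. Then there is a constant $C$ such that
\[ \lambda_kd_1-C\le d_2\le\lambda_1d_1+C. \]
Neither $\lambda_1$ nor $\lambda_k$ can be improved.
\end{thm}

For perpendicularly split metrics on Sol-type groups this is \cite[Theorem 1.2]{Levitin}. Theorem 1.3 of that paper identifies the subspace formed by such metrics in the space $\mathscr D_{Riem}(G)$ of rough similarity classes (Definition \ref{Space}). That subspace turns out to be everything.

\begin{thm}\label{IntroSpace}
If $G$ is of generalized Sol type, then $\mathscr D_{Riem}(G)$ is isometric to $SL_k(\R)/SO_k(\R)$.
\end{thm}

Following Levitin, call a map an \textit{intrinsic rough isometry} if it is a rough isometry for every left-invariant Riemannian distance. In \cite[Section 8]{Levitin}, the splitting hypothesis is what prevents the following conclusion. The structure theorem for quasi-isometries on which it rests is due to Peng \cite{Peng}.

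\begin{thm}\label{IntroQI}
Let $G$ be a nondegenerate unimodular higher-rank Sol-type group with $\N$ abelian. Then the intrinsic rough isometries have finite index in the quasi-isometry group $QI(G)$. Moreover, for some left-invariant Riemannian distance, every self quasi-isometry of $G$ is a rough isometry.
\end{thm}

One might hope that Theorem \ref{Main} holds whenever $\N$ is exponentially distorted in $G$, or at least whenever (S1) holds. The multiplicative constants are correct in that generality, but both hopes are false.

\begin{thm}\label{Limits}
Let $G=\N\rtimes\R^k$, with $\N$ simply connected and nilpotent.
\begin{itemize}
\item[(a)] If $\N$ is exponentially distorted, then for all $g_1$, $g_2$ and $\epsilon>0$ there is a $C$ such that
\[(\lambda_k-\epsilon)d_1-C\le d_2\le(\lambda_1+\epsilon)d_1+C.\]
\item[(b)] If (S1) fails, then $G$ has two perpendicularly split metrics with the same quotient norm for which $d_1-d_2$ is unbounded.
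\item[(c)] There is a group $\N\rtimes\R^3$ that satisfies (S1), has diagonal action, and carries two metrics as in (b).
\end{itemize}
\end{thm}

So among the groups satisfying (S2), in particular those with $\N$ abelian, the conclusion of Theorem \ref{Main} holds exactly when (S1) does. We do not determine which groups satisfying (S1) but not (S2) have this property.

\subsection*{Outline of the paper}

Section \ref{sec:Prelim} fixes notation. Without a perpendicular splitting, the horizontal lift of a segment in $\ker\alpha_i$ can drift arbitrarily far in the $\N_i$-direction. In Section \ref{sec:Lifts} we bend the segment, at bounded cost, so that the drift stays bounded.

In Section \ref{sec:Compare} we reduce the main theorem to the existence of short box paths, which we prove in Sections \ref{sec:Surgery} and \ref{sec:Box}. Box paths come from \cite{Levitin}, as does the idea that a long Euclidean curve can be pushed sideways cheaply. The half-spaces used there are not available for our groups, and we argue instead by induction on the number of roots.

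Section \ref{sec:QI} proves Theorem \ref{IntroQI}. Parts (a) and (b) of Theorem \ref{Limits} are proved in Section \ref{sec:General}, and part (c) in Section \ref{sec:Example}.

\section{Preliminaries}\label{sec:Prelim}

\subsection*{Weights and roots}

We always take $k\ge1$, regard $\R^k$ as a fixed subgroup of $G$, and write $\psi_v(y)=vyv^{-1}$. When a single metric $g$ is in play, $d$ is its distance and $|v|$ is its quotient norm. The map $q$ is $1$-Lipschitz. By the Jordan decomposition, $[\n_\beta,\n_{\beta'}]\subset\n_{\beta+\beta'}$ and
\begin{equation}\label{Jordan}
\|\Ad(v)|_{\n_\beta}\|\le C(1+|v|)^De^{\beta(v)}.
\end{equation}
Here and below, the constants $C$ and $D$ may change from line to line.

The \textit{size} $\|y\|$ of $y\in\N$ is its distance from the identity in an auxiliary left-invariant Riemannian metric on $\N$ itself. Size is subadditive, and an automorphism multiplies it by at most the norm of its differential. Since $\N$ is nilpotent,
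\begin{equation}\label{Conj}
\|z^{-1}yz\|\le C(1+\|z\|)^D\|y\|\qquad(y,z\in\N).
\end{equation}
We call $\N$ \textit{exponentially distorted} if $d(1,y)\le C\log(2+\|y\|)$ on $\N$; see \cite{Osin}. This follows from (S1), but is weaker, as the Heisenberg group with weights $1,-1,0$ shows.

In Sections \ref{sec:Lifts}--\ref{sec:QI}, $G$ is of generalized Sol type. Its \textit{roots} $\alpha_1,\dots,\alpha_n$ are the linear forms of norm one on the rays that contain weights. Let $\n_i$ be the sum of the $\n_\beta$ with $\beta\in\R_{>0}\alpha_i$. By (S2), $\N$ is the direct product of the corresponding subgroups $\N_i$, and we measure size with a product metric. By \eqref{Jordan} there is a $\kappa>0$ such that
\begin{equation}\label{Contract}
\|\Ad(v)|_{\n_i}\|\le C(1+|v|)^De^{\kappa\alpha_i(v)}\qquad\text{whenever }\alpha_i(v)\le0.
\end{equation}

\subsection*{Words and box paths}

\begin{Def}
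Consider a factorization $x=y_0v_1y_1\cdots v_Ty_T$ with $v_t\in\R^k$ and $y_t=(y_{t,i})_i\in\prod\N_i$. Its \textit{value} is $x$, its \textit{letters} are the $y_t$, its \textit{vertices} are the points $a_t=v_1+\dots+v_t$, and its \textit{length} is $\sum|v_t|$. It is a \textit{$K$-word of duration $T$} if all $|v_t|\le1$ and all $\|y_{t,i}\|\le K$. It is a \textit{$C$-box path} if $T\le C$ and all $\|y_t\|\le C$.
\end{Def}

In either case,
\begin{equation}\label{Value}
x=h_1\cdots h_n\,a_T,\qquad h_i=\psi_{a_0}(y_{0,i})\cdots\psi_{a_T}(y_{T,i}).
\end{equation}

\subsection*{Spaces of left-invariant distances}

\begin{Def}[\cite{Levitin}, after Oreg\'on-Reyes]\label{Space}
$\mathscr D_{Riem}(G)$ is the set of left-invariant Riemannian distances on $G$, modulo rough similarity through the identity. The distance between the classes of $d_1$ and $d_2$ is the infimum of $\log(\lambda/\lambda')$ over all $\lambda,\lambda'>0$ such that $\lambda'd_1-C\le d_2\le\lambda d_1+C$ for some $C$.
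\end{Def}

We view $SL_k(\R)/SO_k(\R)$ as the space of Euclidean norms up to scale, with distance $\log(\lambda_1/\lambda_k)$.

\section{Geometric properties of horizontal lifts}\label{sec:Lifts}

The orthogonal complement of $\n$ is the graph of a linear map $\varphi:\R^k\to\n$. A path $b$ in $\R^k$ starting at $0$ has a \textit{horizontal lift} $y(t)b(t)$, defined by
\begin{equation}\label{Lift}
y(0)=1,\qquad y^{-1}y'=\Ad(b)\varphi(b').
\end{equation}
The lift is perpendicular to the cosets of $\N$, so it has the same length as $b$.

\begin{prop}\label{Flats}
There is a $C$ such that $|v|\le d(1,v)\le|v|+C$ for all $v\in\R^k$.
\end{prop}

\begin{proof}
Only the upper bound needs proof, and we may assume that $\ell=|v|$ is large. In each component of $\R^k\setminus\bigcup\ker\alpha_i$, fix a vector $u$ with $|\alpha_i(u)|\ge1$ for all $i$.

Suppose first that $|\alpha_i(v)|\ge\sqrt\ell$ for all $i$, and take the vector $u$ in the component of $v$. Define $f$ on $[0,\ell]$ by $f(0)=0$ and
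\[ f'(t)=(1+t)^{-2/3}+(1+\ell-t)^{-2/3}. \]
Then $\int f'^2\le12$ and $f(\ell)\le6(1+\ell)^{1/3}$. As $\ell$ is large, $w=(v-f(\ell)u)/\ell$ lies in the same component as $v$. The path $b(t)=tw+f(t)u$ joins $0$ to $v$ with bounded speed. Since $b'-v/\ell=(f'-f(\ell)/\ell)u$ has mean zero, the length of $b$ is at most
\[ \tfrac12\int_0^\ell(1+|b'|^2)\le\ell+6|u|^2. \]

Let $y=(y_i)_i$ solve \eqref{Lift}. If $\alpha_i(v)<0$, then $\alpha_i(b(t))\le-f(t)\le3-3(1+t)^{1/3}$, and \eqref{Contract} gives
\[ \|y_i(\ell)\|\le C\int_0^\infty(1+t)^De^{-3\kappa(1+t)^{1/3}}\,dt<\infty. \]
If $\alpha_i(v)>0$, then $\alpha_i(b(t)-v)\le3-3(1+\ell-t)^{1/3}$, and the same integral bounds $\|\psi_{-v}(y_i(\ell))\|$. So the lift ends at $y^-vy^+$, with $y^\pm$ of bounded size. Hence $d(1,v)\le\ell+C$.

For general $v$, take any one of the vectors $u$ and put $v^\pm=v/2\pm\theta\sqrt\ell\,u$. Each of the $2n$ conditions $|\alpha_i(v^\pm)|\ge\sqrt\ell$ excludes an interval of values of $\theta$ of length at most $2$. Thus all of them hold for some $\theta\in[0,4n+1]$. Since $\ell/4\le|v^\pm|\le\ell$, the first case applies to $v^\pm$. Finally, $v=v^++v^-$ and
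\[ |v^+|+|v^-|\le2\sqrt{\ell^2/4+\theta^2\ell|u|^2}\le\ell+2\theta^2|u|^2.\qedhere \]
\end{proof}

\section{Comparing distances by box paths}\label{sec:Compare}

The next theorem says that the letters of a word can be gathered into boundedly many places. It is proved in Section \ref{sec:Box}. Here we deduce the main theorem from it.

\begin{thm}\label{Box}
For every $K$ there is a $C$ such that the value of any $K$-word of duration $T$ is also the value of a $C$-box path of length at most $T+C$.
\end{thm}

\begin{prop}\label{Maps}
Let $X$ be a geodesic metric space, and let $\Phi:X\to G$ be coarsely Lipschitz. Suppose that $q\circ\Phi$ is at bounded distance from a $\lambda$-Lipschitz map $F:X\to\R^k$, where $\lambda>0$. Then there is a $C$ such that $d(\Phi(p),\Phi(p'))\le\lambda d_X(p,p')+C$ for all $p,p'\in X$.
\end{prop}

\begin{proof}
Let $T=\lceil\lambda d_X(p,p')\rceil$, and take equally spaced points $p=p_0,\dots,p_T=p'$ on a geodesic. Multiply $\Phi(p_t)$ on the right by a bounded element of $\R^k$ to obtain $x_t$ with $q(x_t)=F(p_t)$. Then $x_{t-1}^{-1}x_t=v_ty_t$, where $|v_t|\le1$ and $y_t$ lies in a fixed compact subset of $\N$. So $x_0^{-1}x_T$ is the value of a $K$-word of duration $T$, with $K$ independent of $p$ and $p'$. Apply Theorem \ref{Box}, and then apply Proposition \ref{Flats} to each of the boundedly many segments of the box path. This gives $d(x_0,x_T)\le T+C$.
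\end{proof}

\begin{proof}[Proof of Theorems \ref{IntroRI}, \ref{Main} and \ref{IntroSpace}]
Apply Proposition \ref{Maps} to the identity $(G,d_1)\to(G,d_2)$ with $F=q$ and $\lambda=\lambda_1$, and to its inverse with $\lambda=1/\lambda_k$. This gives both inequalities of Theorem \ref{Main}. The constants are optimal because $d_j(1,v)=|v|_{g_j}+O(1)$ by Proposition \ref{Flats}. Theorem \ref{IntroRI} follows. So does the formula $\log(\lambda_1/\lambda_k)$ for the distance in $\mathscr D_{Riem}(G)$. Since every Euclidean norm is a quotient norm, this proves Theorem \ref{IntroSpace}.
\end{proof}

\section{Surgery on a chord in Euclidean space}\label{sec:Surgery}

Let $a:[0,\ell]\to\R^k$ be $1$-Lipschitz. Its \textit{mean velocity} is $w=(a(\ell)-a(0))/\ell$, and its \textit{slack} is $E=\ell(1-|w|^2)$. Expanding the square gives
\begin{equation}\label{Slack}
\int_0^\ell|a'-w|^2\le E.
\end{equation}
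We will replace $a$ by its chord and spend part of the slack on one detour for each root.

\begin{lemma}\label{Chord}
Let $\Delta>0$ and $0<\tau\le\ell$. Let $I\subset\{1,\dots,n\}$, and suppose that for each $i\in I$ there is a $t_i\in[\tau,\ell]$ with $\alpha_i(a(t_i))\ge\alpha_i(a(0))-\Delta$. Then there is a polygonal path from $a(0)$ to $a(\ell)$ with at most $n+2$ edges, of length at most
\[ \ell-E/4+C_n\Delta^2/\tau, \]
that has for each $i\in I$ a vertex $b_i$ with $\alpha_i(b_i)\ge\alpha_i(a(0))+\Delta$. The constant $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
By \eqref{Slack} and Cauchy--Schwarz, $|a(t)-a(0)-tw|\le\sqrt{Et}$. Taking $t=t_i$ gives $\alpha_i(w)\ge-\sigma$ for $i\in I$, where $\sigma=\Delta/\tau+\sqrt{E/\tau}$. Put $s=\Delta/\sigma\le\tau$. Let $f:[0,\ell]\to\R^k$ vanish at $0$ and on $[s,\ell]$, take the value $2\Delta\nabla\alpha_i$ at $is/(n+1)$ for $1\le i\le n$, and be linear in between. Our path is $b(t)=a(0)+tw+f(t)$.

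For $i\in I$, the vertex $b_i=b(is/(n+1))$ satisfies $\alpha_i(b_i-a(0))\ge2\Delta-\sigma s=\Delta$. We have $\int f'=0$ and $|f'|\le4(n+1)\Delta/s$. So with $B=8(n+1)^2$, the length of $b$ is at most
\[ \tfrac12\int_0^\ell(1+|w+f'|^2)\le\ell-\frac E2+B\Delta\sigma\le\ell-\frac E4+(B+B^2)\frac{\Delta^2}{\tau}.\qedhere \]
\end{proof}

\section{Existence of short box paths}\label{sec:Box}

Given a word of duration $T$, let $H_i=\max_t\alpha_i(a_t)$, and call $\delta_i(t)=H_i-\alpha_i(a_t)$ the \textit{$i$-depth} at time $t$. The root $i$ is \textit{active} if some $y_{t,i}$ is nontrivial. Times in this section are integers. To apply Lemma \ref{Chord}, we interpolate the vertices linearly.

\begin{lemma}\label{Move}
For every $K$ there is an $A\ge3$ such that the following hold for each $K$-word of duration $T\ge2$, with $\Lambda=A\log T$.
\begin{itemize}
\item[(a)] Let $\delta_i(p)=0$. If we delete every $y_{t,i}$ with $\delta_i(t)\ge\Lambda$, then we can restore the value of the word by changing $y_{p,i}$, increasing its size by at most $1/T$.
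\item[(b)] If $|b|\le2T$ and $\alpha_i(b)\ge H_i+\Lambda$, then the element $h_i$ of \eqref{Value} equals $\psi_b(z)$ with $\|z\|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\psi_{-a_p}(h_i)=z_0\cdots z_T$, where $z_t=\psi_{a_t-a_p}(y_{t,i})$. By \eqref{Contract}, each $z_t$ has size at most $CT^D$, and those to be deleted have size at most $CT^De^{-\kappa\Lambda}$. Move the latter next to $z_p$, keeping their order. This conjugates each of them by a product of retained factors or its inverse. By \eqref{Conj}, their sizes then sum to at most $CT^{D'}e^{-\kappa\Lambda}$ for some fixed $D'$. This is at most $1/T$ when $A$ is large, so we may absorb them into $z_p=y_{p,i}$. For (b), \eqref{Contract} gives $\|\psi_{-b}(h_i)\|\le CT^{D+1}e^{-\kappa\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Box}]
We induct on the number of active roots, for all $K$ simultaneously. If no root is active, the value is $a_T$ and there is nothing to prove. Take $\Lambda=\Lambda(T)$ from Lemma \ref{Move} for $(K+1)$-words. Choose $T_0\ge32C_n$ so that $\lceil\Lambda(T)\rceil^{2^n}\le T/4$ for all $T\ge T_0$. Words of duration less than $T_0$ are already box paths.

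\medskip\noindent\textit{Reduction.}
Apply Lemma \ref{Move}(a) to each active root. If the nontrivial letters now lie in a subword of duration at most $T/2$, pass to that subword. Repeat this for as long as the duration is at least $T_0$. The durations at least halve, so the size of each $y_{t,i}$ grows by at most $2/T_0\le1$ in total. The discarded parts have no letters, so together they contribute just one initial and one terminal segment. We may therefore assume that we have a $(K+1)$-word of duration $T\ge T_0$ such that
\begin{itemize}
\item[(i)] $y_{t,i}=1$ whenever $\delta_i(t)\ge\Lambda$, and
\item[(ii)] two nontrivial letters occur at times more than $T/2$ apart.
\end{itemize}
Let $I$ be the set of active roots. Let $\Delta=\min_t\max_{i\in I}\delta_i(t)$, and let the minimum be attained at time $c$.

\medskip\noindent\textit{Case 1: $\Delta\ge2\Lambda$.}
Fix an integer $M\ge2+16\sqrt{C_n}$. Put $s_0=c$. Let $s_{j+1}$ be the first time, if there is one, such that every $i\in I$ has $\delta_i\le\Delta/2$ somewhere in $(s_j,s_{j+1}]$. Some root of $I$ has depth greater than $\Delta/2\ge\Lambda$ throughout $(s_j,s_{j+1})$, so by (i) it is inactive there. The same is true after the last $s_j$. Make the symmetric construction to the left of $c$.

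If both constructions stop in fewer than $M$ steps, cut the word at the times found. Apart from the letters at the cuts, it consists of at most $2M$ words with fewer active roots. We conclude by induction.

Otherwise, suppose that $s_M$ exists; the argument on the left is the same with time reversed. Let $w$ and $E$ be the mean velocity and slack of $a|_{[c,T]}$, and put $\tau=s_{M-1}-c$. For each $1\le j\le M-2$, some $i\in I$ has $\delta_i(s_j)\ge\Delta$. Thus $\alpha_i\circ a$ both falls and rises by at least $\Delta/2$ within $[s_{j-1},s_{j+1}]$. Whatever the sign of $\alpha_i(w)$, the integral of $|a'-w|$ over this interval is at least $\Delta/2$. Summing over $j$ and using \eqref{Slack}, we obtain
\[ (M-2)\Delta/4\le\int_c^{c+\tau}|a'-w|\le\sqrt{E\tau}. \]
By the choice of $M$, it follows that $C_n(2\Delta)^2/\tau\le E/4$.

Every $i\in I$ has depth at most $\Delta/2$ at some time after $c+\tau$. So Lemma \ref{Chord} applies to $a|_{[c,T]}$, with $2\Delta$ in place of $\Delta$. It gives a polygonal path of length at most $T-c$, with vertices $b_i$ such that $\alpha_i(b_i)\ge H_i+\Delta$. Precede it by the segment from $0$ to $a_c$, and at each $b_i$ insert the letter given by Lemma \ref{Move}(b). By \eqref{Value}, this box path has the required value, and its length is at most $T$.

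\medskip\noindent\textit{Case 2: $\Delta<2\Lambda$.}
For $i\in I$, put $r_i=\max\{|t-c|:\delta_i(t)<\Lambda\}$. By (i) and (ii), some $r_i$ exceeds $T/4$. The $n$ intervals $(\rho,\rho^2)$ with $\rho=\lceil\Lambda\rceil^{2^j}$, $0\le j<n$, are disjoint and lie below $T/4$. Hence one of them contains no $r_i$. Fix this $\rho$, and call $i$ \textit{near} if $r_i\le\rho$ and \textit{far} if $r_i\ge\rho^2$. At least one root is far.

Delete $y_{t,i}$ for all $t$ and all far $i$. By (i), the remaining letters lie in $[c^-,c^+]=[c-\rho,c+\rho]\cap[0,T]$. By induction, we may replace this subword by a $C$-box path of length at most $c^+-c^-+C$.

Next consider the far roots that have depth less than $\Lambda$ at some time $t_i\ge c+\rho^2$. If there are none, replace $a|_{[c^+,T]}$ by its chord. Otherwise apply Lemma \ref{Chord} to $a|_{[c^+,T]}$ and these roots, with $\tau=\rho^2/2$ and with $4\rho$ in place of $\Delta$. The resulting path has length at most $T-c^++32C_n$. Since $\delta_i(c^+)\le2\Lambda+\rho\le3\rho$, its vertices $b_i$ satisfy $\alpha_i(b_i)\ge H_i+\Lambda$. Also $|b_i|\le T+32C_n\le2T$. Treat $[0,c^-]$ and the other far roots in the same way, with time reversed.

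Concatenate the three paths. By \eqref{Value}, the value of the result has the correct component $h_i$ for each near root, and the trivial component for each far root. Lemma \ref{Move}(b) restores each far component with one letter at $b_i$. This completes the induction.
\end{proof}

\section{Intrinsic rough isometries}\label{sec:QI}

\begin{thm}\label{QI}
Let $G$ be of generalized Sol type. Let $\Phi$ be a self quasi-isometry of $G$ such that $q\circ\Phi-L\circ q$ is bounded for some $L\in GL_k(\R)$. Then $\Phi$ is a rough isometry for a left-invariant Riemannian metric $g$ if and only if $L$ preserves the quotient norm of $g$. In particular, $\Phi$ is an intrinsic rough isometry if and only if $L=\pm\mathrm{Id}$.
\end{thm}

\begin{proof}
A coarse inverse of $\Phi$ satisfies the same hypothesis with $L^{-1}$. If $L$ preserves the norm, apply Proposition \ref{Maps} to both maps, with $\lambda=1$. Conversely, if $\Phi$ is a rough isometry, then Proposition \ref{Flats} gives
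\[ |Lv|\le d(\Phi(1),\Phi(v))+O(1)=|v|+O(1). \]
Thus $\|L\|\le1$, and likewise $\|L^{-1}\|\le1$. Finally, only $\pm\mathrm{Id}$ preserve all Euclidean norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroQI}]
We use Peng's theorem \cite{Peng} in the form recorded in \cite[Section 8]{Levitin}. For these groups, each self quasi-isometry is at bounded distance from a composition of three maps: a left translation, a map $((y_i)_i,v)\mapsto((f_i(y_i))_i,v)$, and a member of a finite group of symmetries acting linearly on $\R^k$. Hence every $\Phi$ satisfies the hypothesis of Theorem \ref{QI}, and $\Phi\mapsto L$ is a homomorphism from $QI(G)$ to a finite group. Its kernel consists of intrinsic rough isometries. For the second assertion, choose a metric whose quotient norm is invariant under this finite group.
\end{proof}

\section{General semidirect products}\label{sec:General}

We now drop (S1) and (S2). Given $w\in\R^k$, let $\n^+$ and $\n^{\le}$ be the sums of the $\n_\beta$ with $\beta(w)>0$ and $\beta(w)\le0$ respectively, with projections $\pi^+$ and $\pi^\le$. These are complementary subalgebras of a nilpotent Lie algebra, so multiplication $\N^\le\times\N^+\to\N$ is a diffeomorphism. Only finitely many such decompositions occur.

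\begin{lemma}\label{Factor}
Let $\gamma:[0,T]\to G$ be a $C^1$ path starting at the identity. Write $a=q\circ\gamma$ and $\gamma^{-1}\gamma'=a'+u$, and suppose that $|u|\le K$. Suppose also that $\|\Ad(a(s)-a(t))|_{\n^+}\|\le\theta(t-s)$ for $s\le t$, and put $Q=1+\int_0^T\theta$. Write $\gamma=y\,a\exp Z$ with $y(t)\in\N^\le$ and $Z(t)\in\n^+$. Then
\[ y^{-1}y'=\Ad(a)\,\pi^\le e^{\ad Z}u,\qquad\sup|Z|\le CQ^D,\qquad\|Z\|_{L^2}\le CQ^D\|u\|_{L^2}, \]
where $C$ and $D$ depend only on $K$, the group and the chosen norms.
\end{lemma}

\begin{proof}
With $p=ya$, differentiation gives
\[ e^{\ad Z}(a'+u)=p^{-1}p'+\frac{e^{\ad Z}-1}{\ad Z}Z'. \]
The $\n^\le$-component is the formula for $y$. The $\n^+$-component reads $Z'=[Z,a']+F(Z)u$, where $F(Z)=\frac{\ad Z}{e^{\ad Z}-1}\pi^+e^{\ad Z}$ is polynomial in $Z$. Hence
\[ Z(t)=\int_0^t\Ad(a(s)-a(t))F(Z(s))u(s)\,ds. \]
The terms $\n^{(j)}$ of the lower central series are preserved by $\Ad\R^k$ and by $\pi^+$. So $F(Z)u$ modulo $\n^{(j+1)}$ depends on $Z$ only modulo $\n^{(j)}$. Induction on $j$ bounds $\sup|Z|$ by a polynomial in $Q$. Young's convolution inequality then gives the $L^2$ bound.
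\end{proof}

\begin{proof}[Proof of Theorem \ref{Limits}(a)]
Consider a path $\gamma$ of bounded speed on $[0,L]$, $L\ge2$, starting at the identity. Put $w=a(L)/L$ and $b=\max_t|a(t)-tw|$. By \eqref{Jordan}, Lemma \ref{Factor} applies with the constant function $\theta=CL^De^{Cb}$, and the same quantity bounds $\Ad(a(t))$ on $\n^\le$. Thus $y(L)$ and $\exp Z(L)$ have size at most $(Le^b)^C$. Exponential distortion gives
\[ |d_2(1,\gamma(L))-d_2(1,a(L))|\le C(b+\log L). \]
Apply this to a unit-speed $g_1$-geodesic $\gamma$, and also to the $g_2$-horizontal lift of its chord $t\mapsto tw$. We obtain
\begin{equation}\label{Piece}
d_2(1,\gamma(L))\le\lambda_1L+C(b+\log L).
\end{equation}

It remains to find a scale at which $b$ is small on average, in the manner of coarse differentiation \cite{EFW}. Fix an integer $m\ge3$, and take a minimizing $g_1$-geodesic of length $T$. After discarding a piece of bounded length, we may assume that $T$ is a multiple of $m^{m^2}$. For $0\le j\le m^2$, let $w_j$ be the step function obtained by averaging $a'$ over consecutive intervals of length $m^j$. The differences $w_{j-1}-w_j$ are orthogonal in $L^2$, so one of them has squared $L^2$-norm at most $T/m^2$. Its $L^1$-norm is at most $T/m$.

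On each of the intervals $J$ of length $L=m^j$ we have $b\le\int_J|w_{j-1}-w_j|+2L/m$. Summing \eqref{Piece} over these intervals bounds the $d_2$-distance between the endpoints by $\lambda_1T+CT(3+\log m)/m$. For $m$ large this is the upper bound. Exchanging the metrics gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Limits}(b)]
Choose $g_1$ with $\R^k\perp\n$. Let $g_s$ be obtained from it by multiplying lengths in $\n$ by $s$. Fix a unit vector $w$ on which no nonzero weight vanishes.

Let $V$ be an irreducible quotient of the nonzero $\R^k$-module $\n_0/[\n_0,\n_0]$. All its eigenvalues have modulus one, so $\R^k$ preserves a Euclidean norm on $V$. Extend the quotient map by zero on the other weight spaces. This gives an equivariant Lie algebra homomorphism $\chi:\n^\le\to V$, and we use the same letter for the induced homomorphism on $\N^\le$. Let $\sigma$ be the norm of $\chi\pi^\le$, and let $\sigma'$ be the norm of a linear section $V\to\n_0$.

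Fix $R>0$ and a unit vector $\xi\in V$. For $T>0$, use the section to choose $u(t)\in\n_0$ with $\chi(\Ad(tw)u(t))=RT^{-1/2}\xi$. The path on $[0,T]$ with $\gamma^{-1}\gamma'=w+u$ joins $1$ to a point $x_T=y_T\cdot(Tw)$, where $y_T\in\N^\le$ and $|\chi(y_T)|=R\sqrt T$. Measuring this path gives
\begin{equation}\label{Upper}
d_s(1,x_T)\le T+(s\sigma'R)^2/2.
\end{equation}

Now let $\gamma$ be a minimizing unit-speed $g_1$-geodesic from $1$ to $x_T$, of length $T+E$, and use the notation of Lemma \ref{Factor}. By \eqref{Upper}, $E$ is bounded in terms of $R$. Since $|a'|^2+|u|^2=1$,
\[ \int(|a'-w|^2+|u|^2)=\int(2-2\langle a',w\rangle)=2E. \]
So the lemma applies with $\theta(t)=C(1+t)^De^{-\kappa t+C\sqrt{Et}}$ for some $\kappa>0$, and $Q$ is bounded in terms of $R$. The path $y$ ends at $y_T$. Therefore
\[ R\sqrt T\le\sigma\int|u|+C_R\int|Z||u|\le\sigma\sqrt{2E(T+E)}+C_R'. \]
It follows that $\liminf_{T\to\infty}E\ge R^2/(2\sigma^2)$. For $s=1/(2\sigma\sigma')$, comparison with \eqref{Upper} gives $d_1(1,x_T)-d_s(1,x_T)\ge R^2/(4\sigma^2)$ when $T$ is large. As $R$ is arbitrary, $d_1-d_s$ is unbounded.
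\end{proof}

\section{A counterexample with nonzero weights}\label{sec:Example}

To prove Theorem \ref{Limits}(c), we build a group in which geodesics are forced to follow a polygonal spiral through arbitrarily many corners. The picture resembles Fuller's chattering phenomenon in optimal control \cite{Fuller}. Rescaling the metric on $\n$ will save a definite length at every corner.

\subsection*{The group}

Let $\ee_0,\ee_1,\ee_2$ be the standard basis of $\R^3$, with indices modulo $3$, and identify vectors with linear forms. All constants implied by $O(\cdot)$ in this section are absolute. Fix an integer $r$ that is large in terms of them, and put $c=2^r$ and $\eta=c^{-1/4}$. Define
\begin{gather*}
\tau_j=\frac{c^{-1}\ee_{j+1}-\ee_j}{\sqrt{1+c^{-2}}},\qquad
\nu_j=\tau_{j-1}-\tau_j=\ee_j-\ee_{j-1}+O(1/c),\\
\phi_j=\frac{2\nu_j}{\nu_j(\ee_j)},\qquad
\beta_j=\ee_j-3000(\ee_{j+1}+\ee_{j+2}).
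\end{gather*}
For $j\in\mathbb Z/3$, introduce a \textit{block} of variables $x_{j,0},\dots,x_{j,r}$. Give $x_{j,0}$ the weight $\phi_j$, and give the others the weight $\beta_j$. Let
\[ P_j=\sum_{l=0}^{r-1}(x_{j+1,l}-x_{j+1,l+1}^2)^2+(x_{j+1,r}-x_{j+2,1}^2)^2. \]
This quartic does not involve block $j$. For each monomial $\mu$ of $P_j$, introduce a further coordinate $z_{j,\mu}$. A \textit{state} is a point with coordinates $x_{j,l}$ and $z_{j,\mu}$. Let $\n$ be the span of the vector fields
\[ V_{j,l}=\frac{\partial}{\partial x_{j,l}}\quad(l\ne1),\qquad
V_{j,1}=\frac{\partial}{\partial x_{j,1}}+\sum_\mu\mu\frac{\partial}{\partial z_{j,\mu}},\qquad
U_{j,\mu,\mu'}=\mu'\frac{\partial}{\partial z_{j,\mu}}, \]
where $\mu'\ne\mu$ is a monomial dividing $\mu$, possibly $1$. This span is closed under brackets.

Any assignment of weights to the variables $x_{j,l}$ grades $\n$: the field $V_{j,l}$ gets the weight of $x_{j,l}$, and $U_{j,\mu,\mu'}$ gets that of the monomial $x_{j,1}\mu/\mu'$. Assigning $1$ to every variable gives a grading by positive \textit{degrees}, so $\n$ is nilpotent. The fields are complete, and the simply connected group $\N$ acts on states on the right by their flows.

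The weights $\phi_j$ and $\beta_j$ define a diagonal action of $\R^3$, and we put $G=\N\rtimes\R^3$. At $\ee_0+\ee_1+\ee_2$, each $\phi_j$ vanishes and each $\beta_j$ is negative. So every weight of $\n$ is either some $\phi_j$ or is negative at this vector. Thus (S1) holds.

Let $g$ be the metric for which the $\ee_j$ and the fields above are orthonormal, and let $d$ be its distance. Let $W$ be the sum of the $z_{j,\mu}$, each multiplied by the coefficient of $\mu$ in $P_j$. Then $V_{j,1}W=P_j$.

\subsection*{The spiral}

Fix $m$, let $L_m$ be a large integer, and put $L_j=c^{m-j}L_m$ and $p_j=L_j\ee_j$ for $j\ge0$. The direction from $p_j$ to $p_{j+1}$ is $\tau_j$. Let $\mathcal L=\sum_{j\ge0}|p_{j+1}-p_j|$. With $\xi_l(L)=\exp(2^{1-l}L)$, define
\[ y_j=\exp\sum_{l=0}^r\big(\xi_l(L_{j+3})-\xi_l(L_j)\big)V_{j,l},\qquad y=y_0y_1\cdots y_m. \]
Start at the state whose blocks are $\xi(L_0),\xi(L_1),\xi(L_2)$ and whose other coordinates vanish, and apply the $y_j$ in turn. The flow of $y_j$ changes block $j$ from $\xi(L_j)$ to $\xi(L_{j+3})$. Meanwhile the other two blocks are $\xi(L_{j+1})$ and $\xi(L_{j+2})$, so $P_j=0$. Hence, in the final state,
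\begin{equation}\label{Final}
W=0\qquad\text{and}\qquad|x_{j,l}|\le e^{2L_{m+1}}\ \text{ for all }j,l.
\end{equation}

\begin{prop}\label{Spiral}
For fixed $m$ and all sufficiently large $L_m$, we have $d(p_0,y)\ge\mathcal L-L_m$.
\end{prop}

The idea is that along a short path, $-W$ is essentially a positive combination of the values of the $P_j$ at the corners. These values must then nearly vanish, and that forces the next corner.

\begin{proof}
Let $n(t)a(t)$, $0\le t\le T$, be a unit-speed path from $p_0$ to $y$ with $T\le\mathcal L$. Apply $n(t)\in\N$ to the initial state. In $n^{-1}n'$, the coefficient of a basis field of weight $\omega$ has absolute value at most $e^{\omega(a(t))}$. In particular,
\begin{equation}\label{Speed}
|x'(t)|\le e^{\omega(a(t))}\quad\text{for each variable $x=x_{i,l}$, where $\omega$ is its weight.}
\end{equation}
Let $S_i(t)$ be the maximum of $1$ and the absolute values of the variables of $P_i$. Let $\epsilon_i(t)$ be the maximum of $e^{\omega(a(t))}$ over their weights $\omega$. Then
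\begin{equation}\label{Wdot}
W'=\sum_{i\in\mathbb Z/3}F_i,\qquad|F_i-P_i\,x_{i,1}'|\le C_r\,e^{\beta_i(a)}\epsilon_i(S_i+\epsilon_i)^3,
\end{equation}
where the error term comes from the fields $U_{i,\mu,\mu'}$.

Below, $o(\cdot)$ and $\sim$ refer to $L_m\to\infty$. We prove by induction on $j\le m$ that there are times $0=t_0\le\dots\le t_j\le T$ such that
\begin{equation}\label{Hyp}
\nu_i(a(t_i)-p_i)\ge-o(L_m)\qquad\text{and}\qquad x_{i,1}(t_{i-1})\sim e^{L_i}\qquad(1\le i\le j).
\end{equation}
For $j=0$ there is nothing to prove. Assume \eqref{Hyp}. In Steps 1--3 put $t_{j+1}=T$, and call $[t_i,t_{i+1}]$ \textit{leg} $i$.

\medskip\noindent\textit{Step 1: the path follows the spiral.}
Let $\tau(t)=\tau_i$ on leg $i$, and let $b_i=a(t_i)-p_i$. Since $a(0)=p_0$ and $a(T)=0$, summation by parts gives
\begin{equation}\label{Calib}
\int_0^T(1-\langle a',\tau\rangle)+\sum_{i=1}^j\nu_i(b_i)=T-\mathcal L+O(L_{j+1}).
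\end{equation}
By \eqref{Hyp} and $T\le\mathcal L$, we obtain $\int|a'-\tau|^2=O(L_{j+1})$ and $\nu_i(b_i)=O(L_{j+1})$ for $0\le i\le j$. Writing $\ell_i=t_{i+1}-t_i$, we therefore have
\[ b_{i+1}-b_i=(\ell_i-|p_{i+1}-p_i|)\tau_i+O\big(\sqrt{\ell_iL_{j+1}}\big). \]
Apply $\nu_i$, noting that $\nu_i(\tau_i)=-1+O(1/c)$. If $|b_{i+1}|\le L_{i+1}$, this gives $\ell_i=(1+O(\eta^2))L_i$, and then $|b_i|=O(\eta^2L_i)\le L_i$. As $|b_{j+1}|=L_{j+1}$, descending induction proves these estimates for all $i\le j$.

On leg $i$, put $\rho=t_{i+1}-t$ and $h=\rho+L_{i+1}$. Call the part of leg $j$ where $\rho\le\eta^2L_j$ the \textit{tail}. There $|a|\le\eta^2L_j$. Off the tail, integrating backwards from $t_{i+1}$ gives
\begin{equation}\label{Track}
a(t)=\rho\,\ee_i+L_{i+1}\ee_{i+1}+O(\eta h)\qquad\text{on leg }i.
\end{equation}
For $i=j$ this uses $a(T)=0$ and $L_{j+1}\le\eta^2\rho$.

Write $X\lesssim Y$ if $|X|\le e^{O(\eta^2L_j)}Y$ for large $L_m$. This notation absorbs powers of $T$ and constants depending on $r$ and $m$. For $s\ge t$ we have $h(s)\le(1+O(\eta))h(t)$. So by \eqref{Track}, the weight of each variable at $a(s)$ is at most $3h(t)+O(\eta^2L_j)$. Integrating \eqref{Speed} backwards from \eqref{Final} yields
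\begin{equation}\label{Crude}
S_i,\epsilon_i\lesssim e^{3h}\ \text{ off the tail},\qquad S_i,\epsilon_i\lesssim1\ \text{ on the tail}.
\end{equation}

\medskip\noindent\textit{Step 2: computing $W$.}
For $0\le i\le j$, define an interval $J_i$ around $t_i$. It consists of the times on leg $i-1$ with $\rho\le L_i/100$ (none if $i=0$), and the times on leg $i$, off the tail, with $\rho\ge100L_{i+1}$.

Suppose that $t$ lies off the tail and in no $J_{i'}$ with $i'\equiv i\pmod3$. By \eqref{Track},
\begin{equation}\label{Frozen}
\beta_i(a)\le h-3000h/101+O(\eta h)\le-12h.
\end{equation}
Then \eqref{Speed}, \eqref{Wdot} and \eqref{Crude} give $F_i\lesssim1$. The same bound holds on the tail.

Now consider $J_i$. The variables of $P_i$ have weights $\phi_{i+1}$, $\beta_{i+1}$ and $\beta_{i+2}$. By \eqref{Track}, these weights are at most $3L_{i+1}$ at all times after $t_i$ off the tail, and at most $-1.9h$ on $J_i$. The first fact gives $S_i(t_i)\lesssim e^{3L_{i+1}}$. For $t\in J_i$ we have $h\ge0.98h(t)$ between $t$ and $t_i$, so the second fact shows that these variables change by $\lesssim e^{-1.8h(t)}$ between the two times. Also $L_{i+1}\le h/100$ on $J_i$. Thus, on $J_i$,
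\[ S_i\lesssim e^{0.03h},\qquad\epsilon_i\le e^{-1.9h},\qquad P_i(t)-P_i(t_i)\lesssim e^{-1.7h},\qquad\beta_i(a)\le1.1h. \]
Hence $F_i-P_i(t_i)x_{i,1}'\lesssim1$ on $J_i$. Let $D_i$ be the amount by which $x_{i,1}$ decreases across $J_i$. Since $W(0)=W(T)=0$, integrating \eqref{Wdot} gives
\begin{equation}\label{Squares}
\sum_{i=0}^jP_i(t_i)D_i\lesssim1.
\end{equation}

\medskip\noindent\textit{Step 3: the squares nearly vanish.}
At the start of $J_i$ we have $x_{i,1}\sim e^{L_i}$. For $i=0$ this is the initial state, and for $i\ge1$ it follows from \eqref{Hyp} and \eqref{Frozen}. At the end of $J_i$ we have $x_{i,1}\lesssim e^{303L_{i+1}}$, by \eqref{Crude}. As $c$ is large, $D_i\ge e^{L_i}/2$. Every term of \eqref{Squares} is therefore nonnegative, and
\[ P_i(t_i)=o(1)\qquad(0\le i\le j). \]

\medskip\noindent\textit{Step 4: the next corner.}
Let $j<m$. Suppose first that $j\ge1$. From $x_{j,1}(t_{j-1})\sim e^{L_j}$ and $P_{j-1}(t_{j-1})=o(1)$, taking $r$ successive square roots gives $|x_{j+1,1}(t_{j-1})|\sim e^{L_{j+1}}$. By \eqref{Frozen}, this variable changes by $o(1)$ on leg $j-1$. Then $P_j(t_j)=o(1)$ fixes its sign and gives
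\[ x_{j+1,1}(t_j)\sim e^{L_{j+1}},\qquad x_{j+1,0}(t_j)\sim e^{2L_{j+1}}. \]
For $j=0$, these relations hold in the initial state. By \eqref{Final} and \eqref{Speed}, there must be a time $t_{j+1}\in[t_j,T]$ with $\phi_{j+1}(a(t_{j+1}))\ge2L_{j+1}-\log(2T)$. Since $\phi_{j+1}(p_{j+1})=2L_{j+1}$, this proves \eqref{Hyp} for $j+1$.

\medskip
Finally, \eqref{Hyp} and \eqref{Calib} with $j=m$ give $T\ge\mathcal L-O(L_{m+1})\ge\mathcal L-L_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Limits}(c)]
Let $\Theta$ be the automorphism of $G$ that fixes $\R^3$ and multiplies the degree-$i$ part of $\n$ by $e^{-2i}$. The metrics $g$ and $\Theta^*g$ are perpendicularly split and have the same quotient norm. Suppose that their distances differ by at most $C$. Iterating $s=L_m$ times, we obtain
\[ d(p_0,y)\le d(p_0,\Theta^sy)+Cs. \]

Put $\tilde p_j=(L_j-s)\ee_j$ for $0\le j\le m$, so that $\tilde p_m=0$. The element $\psi_{-\tilde p_j}(\Theta^sy_j)$ is the exponential of a combination of the $V_{j,l}$ with coefficients in $[-1,1]$. We can thus travel from $p_0$ to $\Theta^sy$ by visiting $\tilde p_0,\dots,\tilde p_m$ and inserting these letters. For $j<m$ we have $|\tilde p_{j+1}-\tilde p_j|\le|p_{j+1}-p_j|-s$. Hence
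\[ d(p_0,\Theta^sy)\le\mathcal L-(m-1)s+(m+1)\sqrt{r+1}. \]
With Proposition \ref{Spiral}, this gives $(m-2-C)s\le(m+1)\sqrt{r+1}$ for all large $s$. That is impossible when $m>C+2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AM} H.~Abels and G.~Margulis, Coarsely geodesic metrics on reductive groups, in \textit{Modern Dynamical Systems and Applications}, Cambridge Univ. Press, 2004, 163--183.

\bibitem{Breuillard} E.~Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, \textit{Groups Geom. Dyn.} \textbf{8} (2014), 669--732.

\bibitem{EFW} A.~Eskin, D.~Fisher and K.~Whyte, Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs, \textit{Ann. of Math.} \textbf{176} (2012), 221--260.

\bibitem{Fuller} A.~T.~Fuller, Study of an optimum non-linear control system, \textit{J. Electronics Control} \textbf{15} (1963), 63--71.

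\bibitem{LNNR} E.~Le Donne, L.~Nalon, S.~Nicolussi Golo and S.-Y.~Ryoo, Asymptotics of Riemannian Lie groups with nilpotency step 2, arXiv:2503.00560.

\bibitem{LDPX} E.~Le Donne, G.~Pallier and X.~Xie, Rough similarity of left-invariant Riemannian metrics on some Lie groups, \textit{Groups Geom. Dyn.} \textbf{19} (2025), 227--263.

\bibitem{Levitin} D.~N.~Levitin, Left-invariant Riemannian distances on higher-rank Sol-type groups, \textit{Groups Geom. Dyn.} (2025), doi:10.4171/GGD/934; arXiv:2412.11290.

\bibitem{Osin} D.~V.~Osin, Exponential radicals of solvable Lie groups, \textit{J. Algebra} \textbf{248} (2002), 790--805.

\bibitem{Peng} I.~Peng, Coarse differentiation and quasi-isometries of a class of solvable Lie groups I, II, \textit{Geom. Topol.} \textbf{15} (2011), 1883--1925 and 1927--1981.

\end{thebibliography}

\end{document}
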